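\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,amscd}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NNE}{\overline{\operatorname{NE}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\HHom}{\mathcal{H}om}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{On the curves generated by extremal rays for\\ Fano manifolds of Picard number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
On a Fano 3-fold of Picard number two, every curve is numerically an integral
combination of the two minimal extremal rational curves, by a theorem of Mori
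and Mukai. Tsukioka asked whether this holds in all dimensions. We show that it
fails already in dimension four, and that the failure is unbounded. For each
$d\geq 2$ we exhibit a Fano manifold of Picard number two on which the extremal
curves span a sublattice of index $d$ and the semigroup of curves has $d+1$
minimal generators.
\end{abstract}

\section{Introduction}

Let $X$ be a complex Fano manifold. Its {\it index} $r(X)$ is the largest
integer dividing $-K_X$ in $\Pic(X)$, and its {\it pseudo-index} $i(X)$ is the
least anti-canonical degree of a rational curve on $X$. The {\it length}
$\ell(R)$ of an extremal ray $R\subset\NNE(X)$ is the least anti-canonical
degree of a rational curve with class in $R$. Following Tsukioka \cite{Ts}, we
write $\ell(X)$ for the smallest of these lengths.

The pseudo-index controls the deformations of rational curves, while the
classification of Fano manifolds proceeds through extremal rays. To pass from
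one to the other, we need to know how an arbitrary curve is built from extremal
ones. The cone theorem tells us this only with rational coefficients.

Suppose that $\rho(X)=2$. Let $R_1,R_2$ be the extremal rays, and let $f_i$ be a
rational curve in $R_i$ with $-K_X\cdot f_i=\ell(R_i)$. The following was asked
in \cite{Ts}.

\medskip

{\bf Question}: Is every curve on $X$ numerically equivalent to $a_1f_1+a_2f_2$
for some non-negative {\it integers} $a_1,a_2$?

\medskip

In dimension three the answer is yes (\cite{MM} Proposition 6). A positive
answer in general would give $i(X)=\ell(X)$ when $\rho(X)=2$. It would thereby
give the case $\rho(X)=2$ of Tsukioka's conjectural inequality
$\rho(X)(\ell(X)-1)\leq\dim X$, which Fujita proved when at least one of the two
rays is not small (see \cite{Fu}). We show that the answer is negative, and that
it remains so if one allows bounded denominators or a bounded number of further
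generators.

\begin{theo}\label{main}
For every integer $d\geq 2$ there exist a Fano manifold $X$ with $\rho(X)=2$ and
rational curves $\Gamma_0,\dots,\Gamma_d$ on $X$ such that
$$
\Gamma_k\equiv \frac{d-k}{d}\,f_1+\frac{k}{d}\,f_2\qquad (0\leq k\leq d).
$$
These $d+1$ classes are the minimal generators of the semigroup of numerical
classes of effective 1-cycles. In particular, $\Z f_1+\Z f_2$ has index $d$ in
the group of numerical classes of 1-cycles. Moreover:
\begin{enumerate}
\item for $d=2$, we can take $X$ of any even dimension $\geq 4$, with both rays
of fiber type;
\item for any $d$, we can take $X$ rational of dimension $2d^2+2d-3$, with
$r(X)=2$ and both rays small.
\end{enumerate}
\end{theo}

By the result of Mori and Mukai, dimension four is the lowest possible. The two
series of examples have different origins.
\begin{itemize}
\item Those in (1) are abelian covers of $\PP^m\times\PP^m$, obtained by the
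root-taking construction of Bloch and Gieseker \cite{BG}.
\item Those in (2) are small modifications of the blow-up of $\PP^g$ along a K3
surface. These manifolds are not new. Aravena \cite{Ar} constructed them as Fano
hosts of K3 surfaces, from the wall-crossing studied in \cite{AB}, \cite{BM2}
and \cite{FMOS}. What we add is the description of their semigroup of curves.
Since this requires the integral structure of the Picard group, we rederive the
construction in the form we need.
\end{itemize}

{\it Remark.} All our examples satisfy $i(X)=\ell(X)$. They rule out the
approach to this equality proposed in \cite{Ts}, but they do not decide the
equality itself or Tsukioka's inequality. Nor do we settle Koll\'ar's problem of
whether $r(X)=i(X)$ when $\rho(X)=1$ (\cite{Ko} V.1.13).

\medskip

In Section \ref{selfdual} we prove a lemma on the symmetry of self-dual
complexes. Section \ref{covers} treats the examples in (1). In Section
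\ref{walls} we compute the Picard group and the canonical class of certain
moduli spaces of skew-symmetric complexes on a K3 surface. In Section
\ref{proof} we find the curves $\Gamma_k$ on one of these spaces and finish the
proof.

\medskip

{\it Notation and conventions.}
Numerical equivalence is denoted by $\equiv$. For a vector space $V$, we write
$\PP_*(V)$ for the space of lines in $V$. Tensor products, symmetric squares and
exterior squares of complexes are derived, and follow the Koszul sign rule.

\section{Self-dual extensions}\label{selfdual}

Let $S$ be a smooth projective variety and $\LL$ a line bundle on $S$. We
consider the duality $\Phi(E):=R\HHom(E,\LL)[1]$ of $D^b(S)$, and put
$$
B^j(E):=\Hom(E,\Phi(E)[j])=\Hom(E\otimes E,\LL[j+1]).
$$
Exchanging the two factors defines an involution $\xi\mapsto\xi^t$ of $B^j(E)$.
Its eigenspaces are
$$
B^j_+(E)=\Hom(S^2E,\LL[j+1]),\qquad B^j_-(E)=\Hom(\Lambda^2E,\LL[j+1]).
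$$
An element $\xi\in B^1(Q)$ defines an extension $\Phi(Q)\to E_\xi\to Q$.

The next statement is familiar from the theory of triangular Witt groups (see
\cite{Ba}). We prove it because the sign matters.

\begin{lem}\label{sign}
We have $E_\xi\simeq\Phi(E_{\xi^t})$. If $\xi\in B^1_\pm(Q)$, then
$B^0_\mp(E_\xi)$ contains an isomorphism.
\end{lem}
\begin{proof}
Represent $Q$ by a bounded complex of vector bundles and $\LL[1]$ by a bounded
complex $J$ of injective sheaves. Put $P:=\HHom^\bullet(Q,J)$. Then $\xi$ is
represented by a map $\xi:Q\otimes Q\to J$ of degree one with
$\partial\xi+\xi\partial=0$, and $E_\xi$ is $Q\oplus P$ with differential
$$
\partial(q,\phi)=(\partial q,\ \partial\phi+\xi(q,\cdot)).
$$
Given two such maps $\xi$ and $\xi'$, define $b:E_\xi\otimes E_{\xi'}\to J$ by
$b((q,\phi)\otimes(q',\phi'))=\phi(q')$, and define
$b':E_{\xi'}\otimes E_\xi\to J$ in the same way. Since the evaluation
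$P\otimes Q\to J$ is a chain map, we have
$$
b\partial-\partial b=\xi,\qquad b'\partial-\partial b'=\xi',
$$
where the right hand sides are composed with the projection to $Q\otimes Q$.

Let $\iota$ be the exchange of factors. If $\xi'=\xi\iota$, then $b-b'\iota$ is
a chain map. If $\xi\in B^1_\pm(Q)$, we choose the representative with
$\xi\iota=\pm\xi$ and take $\xi'=\xi$. Then $b\mp b\iota$ is a chain map on
which $\iota$ acts by $\mp1$.

In both cases, the induced map $E_\xi\to\HHom^\bullet(E_{\xi'},J)$ is the
identity on the subcomplex $P$. On the quotients it is, up to sign, the
biduality map $Q\to\HHom^\bullet(P,J)$. Hence it is a quasi-isomorphism.
\end{proof}

\section{Case of Fano manifolds with two fibrations}\label{covers}

Let $m\geq2$, $n:=2m$ and $Y:=\PP^m\times\PP^m$, in its Segre embedding. Fix a
smooth conic $C\subset Y$ of bidegree $(1,1)$ and distinct points
$y_0,\dots,y_n\in C$. Let $D_i=\{s_i=0\}$ be a general hyperplane section of $Y$
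tangent to $C$ at $y_i$.

The divisor $\sum D_i$ has simple normal crossings. Indeed, the tangent line to
$C$ at $y_i$ does not lie in $Y$, and $Y$ is cut out by quadrics. So this line
meets $Y$ only at $y_i$, which is therefore the only base point of the linear
system from which $D_i$ is chosen. A general member is smooth at $y_i$ and
misses the other $y_j$. Away from these points we apply Bertini's theorem.

In particular, the $n+1$ sections $s_i$ have no common zero. They define a
finite morphism $s:Y\to\PP^n$. Let $X$ be the fiber product
$$
\begin{CD}
X @>\psi>> \PP^n\\
@V{\varphi}VV @VV{[z_i]\mapsto[z_i^2]}V\\
Y @>s>> \PP^n
\end{CD}
$$
Put $H:=\psi^*\OO(1)$, $H_1:=\varphi^*\OO(1,0)$ and $H_2:=\varphi^*\OO(0,1)$.
Then
\begin{equation}\label{half}
H_1+H_2=2H.
\end{equation}

\begin{prop}\label{fourfold}
$X$ is a Fano manifold of dimension $2m$ with $\rho(X)=2$, whose two rays are of
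fiber type. It contains a rational curve $\Gamma\equiv\frac12(f_1+f_2)$, and the
classes of $f_1,\Gamma,f_2$ minimally generate its semigroup of curves.
\end{prop}
\begin{proof}
{\it Step 1.} Over $\{s_k\neq0\}$, the scheme $X$ is defined by $w_i^2=s_i/s_k$
for $i\neq k$. It is smooth because $\sum D_i$ has simple normal crossings. The
ramification divisor of $\varphi$ is $\{z_0\cdots z_n=0\}$. Hence, by
(\ref{half}),
$$
K_X=-(m+1)(H_1+H_2)+(2m+1)H=-H.
$$
As $\psi$ is finite, $-K_X$ is ample.

{\it Step 2.} The group $G=\{\pm1\}^{n+1}/\pm1$ acts on $X$ with quotient $Y$.
Its characters correspond to the subsets $I\subset\{0,\dots,n\}$ of even
cardinality, and we decompose $\varphi_*\Q=\bigoplus_I\mathcal{F}_I$
accordingly. The stabilizer of a point over $y\in Y$ is generated by the sign
changes of those $z_i$ with $y\in D_i$. So $\mathcal{F}_I$ is the extension by
zero of a rank one local system on $Y\setminus\bigcup_{i\in I}D_i$.

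For $I\neq\varnothing$, this open set is smooth and affine of dimension $n$.
Artin vanishing and Poincar\'e duality give $H^k(Y,\mathcal{F}_I)=0$ for $k<n$.
Thus $H^k(X,\Q)=H^k(Y,\Q)$ for $k\leq2$. It follows that $X$ is connected and
$\rho(X)=2$. The two rays consist of the curves contracted by the two maps
$X\to\PP^m$.

{\it Step 3.} The map $s$ embeds each fiber of either projection $Y\to\PP^m$
linearly in $\PP^{2m}$. So $\psi$ identifies the corresponding fiber of
$X\to\PP^m$ with an intersection of $m$ quadrics in $\PP^{2m}$. Since $m\geq2$,
such an intersection contains a line (\cite{DM} Th\'eor\`eme 2.1). Hence
$H\cdot f_1=H\cdot f_2=1$. By (\ref{half}), the degrees of $f_1$ and $f_2$ with
respect to $(H_1,H_2)$ are $(0,2)$ and $(2,0)$.

By the tangency condition, $s_i|_C=t_i^2$ for a section $t_i$ of
$\OO_{\PP^1}(1)$. The map $[t_0:\dots:t_n]$ lifts $C$ to a curve
$\Gamma\subset X$ of degrees $(1,1)$. Therefore $2\Gamma\equiv f_1+f_2$.

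By (\ref{half}), the two degrees of any curve have the same parity. So
$f_1,\Gamma,f_2$ generate the semigroup. All three are needed, because they have
anti-canonical degree one.
\end{proof}

For $m=2$, we get a Fano 4-fold with $(-K_X)^4=6$ and two fibrations over
$\PP^2$ in quartic del Pezzo surfaces.

\section{Wall-crossing results}\label{walls}

Fix an integer $N\geq2$ and put $g:=4N+1$. Let $S$ be a K3 surface with
$\Pic(S)=\Z H$, where $H$ is ample and $H^2=8N$. We use Section \ref{selfdual}
with $\LL=\OO_S(-H)$.

For $E\in D^b(S)$, define its {\it class} $[E]=(r,c,s)$ by
$$
\ch(E)\sqrt{\operatorname{td}_S}\;e^{H/2}=(r,\tfrac{c}{2}H,s).
$$
The Mukai vector $(r,aH,b)$ gives $c=2a+r$ and $s=b+4Na+Nr$. So the classes form
the lattice
$$
\{(r,c,s)\in\Z^3\mid r\equiv c \bmod 2\},
\qquad (r,c,s)^2=2Nc^2-2rs,
$$
and $\Phi$ acts by $(r,c,s)\mapsto(-r,c,-s)$. The class $v:=(0,2,0)$ is
primitive and fixed by $\Phi$, and $v^2=2g-2$.

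Let $\mathcal{A}\subset D^b(S)$ be the tilt of the category of coherent sheaves
at the slope of $-H/2$. For $\mu>0$, put
$$
Z_\mu(r,c,s):=(\mu r-s)+2\sqrt{N\mu}\;c\,\sqrt{-1}.
$$
A class with $c=0$ has square divisible by 4, so it is not spherical. Therefore
$\sigma_\mu=(Z_\mu,\mathcal{A})$ is a stability condition for every $\mu>0$, by
\cite{Br}. (It is the one attached to $\beta=-H/2$ and
$\omega=\sqrt{\mu/4N}\,H$.) Semistable objects are always taken in
$\mathcal{A}$. A semistable object with $c=1$ is stable, and a stable object has
square at least $-2$.

It follows that a strictly $\sigma_\mu$-semistable object of class $v$ has
exactly two stable factors, of classes $(r,1,s)$ and $(-r,1,-s)$, where
\begin{equation}\label{wall}
r\mbox{ is odd},\qquad 0<rs\leq N+1,\qquad \mu=s/r.
\end{equation}
We call these finitely many values of $\mu$ the {\it walls}, and the components
of their complement in $(0,\infty)$ the {\it chambers}. We use the following
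known results.

\begin{enumerate}
\item[(a)] Let $u$ be a primitive class with $c>0$ and $u^2\geq-2$. Assume that
all $\sigma_\mu$-semistable objects of class $u$ are stable. Then they form a
non-empty irreducible smooth projective variety $M_\mu(u)$ of dimension $u^2+2$,
whose space of 2-forms is spanned by a symplectic form (\cite{BM1} Theorem 1.3,
\cite{BM2} Theorems 2.15 and 3.6, building on work of Mukai and Yoshioka).

\item[(b)] The space $M_\mu:=M_\mu(v)$ depends only on the chamber of $\mu$. Let
$\mu_0$ be a wall bounding this chamber. The $\sigma_{\mu_0}$-stable objects of
class $v$ form an open subset of $M_\mu$. Its complement consists of all
non-split extensions $P\to E\to Q$ of class $v$, where $P$ and $Q$ are
$\sigma_{\mu_0}$-stable, $[Q]=(r,1,s)$, $s=\mu_0r$ and $s-\mu r>0$ (\cite{Br}
Section 9, \cite{BM2} Lemma 9.3).

\item[(c)] $\Phi$ sends a $\sigma_\mu$-stable object of phase $\phi\in(0,1)$ to
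a $\sigma_\mu$-stable object of phase $1-\phi$ (\cite{BM2} Proposition 2.11).

\item[(d)] There are determinant classes $L_1\in\Pic(M_\mu)$ and
$L_2\in\Pic(M_\mu)_\Q$ with the following property. If $\EE$ is a family of
objects of $M_\mu$ over a smooth projective curve $C$, and its derived
push-forward to $S$ has class $(r,c,s)$, then $L_1\cdot C=-r$ and
$L_2\cdot C=-s$. For adjacent chambers, these classes agree on the common open
subset in (b). The divisor $L_2-tL_1$ is nef on $M_\mu$ for every $t$ in the
closure of the chamber of $\mu$ (\cite{BM1} Sections 3 and 4).
\end{enumerate}

We call $(L_1\cdot C,L_2\cdot C)$ the {\it bidegree} of $C$. Suppose that
$[Q]=(r,1,s)$ and $[P]=v-[Q]$. A line in $\PP_*(\Ext^1(Q,P))$ carries a family
$P\boxtimes\OO(1)\to\EE\to Q\boxtimes\OO$, whose push-forward has class
$(-r,3,-s)$. So, if its members are stable,
\begin{equation}\label{bidegree}
\mbox{a line in }\PP_*(\Ext^1(Q,P))\mbox{ has bidegree }(r,s).
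\end{equation}

By (c), $\Phi$ induces an involution $\tau$ of $M_\mu$. For $E\in M_\mu$, the
space $B^0(E)$ is one-dimensional if $\tau(E)=E$, and zero otherwise. By
semicontinuity, the conditions $B^0_+(E)\neq0$ and $B^0_-(E)\neq0$ divide the
fixed locus into two disjoint closed subsets. Hence
$$
X_\mu:=\{E\in M_\mu\mid B^0_-(E)\neq0\}
$$
is a union of connected components of the fixed locus. In particular, it is
smooth and projective. To follow it across the walls, we put
$$
\nu(r,s):=N+rs+2s-r.
$$

\begin{lem}\label{count}
Let $Q$ be $\sigma_\mu$-stable of class $(r,1,s)$. Then
$\dim B^1_+(Q)\geq\nu(r,s)$, with equality if $s=\mu r$.
\end{lem}
\begin{proof}
We have $\ch(Q)e^{H/2}=(r,H/2,s-r)$. The square of this class is
$(r^2,\,rH,\,2N+2rs-2r^2)$, and its image under the second Adams operation is
$(r,H,4s-4r)$. Their average is $\ch(S^2Q\otimes\LL^{-1})$. So Riemann--Roch
gives
$$
\chi(S^2Q,\LL)=\tfrac12\big((2N+2rs)+(4s-2r)\big)=\nu(r,s).
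$$
Both $Q$ and $\Phi(Q)$ lie in $\mathcal{A}$. With Serre duality, this shows that
$B^j(Q)=0$ unless $0\leq j\leq2$. Hence
$$
\nu(r,s)=\dim B^1_+(Q)-\dim B^0_+(Q)-\dim B^2_+(Q).
$$
If $s=\mu r$, then $Q$ and $\Phi(Q)$ are non-isomorphic stable objects of the
same phase, and so $B^0(Q)=B^2(Q)=0$.
\end{proof}

\begin{lem}\label{loci}
Let $\mu_0$ be a wall bounding the chamber of $\mu$. The strictly
$\sigma_{\mu_0}$-semistable objects in $X_\mu$ form a union of closed subsets
$W(r,s)$, indexed by the solutions of {\rm(\ref{wall})} for $\mu_0$ with
$s-\mu r>0$. The set $W(r,s)$ is the bijective image of a
$\PP^{\nu(r,s)-1}$-bundle over $M_{\mu_0}(r,1,s)$. It is empty if $\nu(r,s)=0$,
and otherwise irreducible of dimension $g-\nu(-r,-s)$.
\end{lem}
\begin{proof}
Let $P\to E\to Q$ be as in (b). The extension is non-split and $P\not\simeq Q$,
so $E$ determines $P$, $Q$ and the extension class up to a scalar.

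Assume $\Phi(E)\simeq E$. Then $P\simeq\Phi(Q)$, so $E=E_\xi$ for some non-zero
$\xi\in B^1(Q)$. By Lemma \ref{sign} we have $E_{\xi^t}\simeq E_\xi$, which
forces $\xi^t=\pm\xi$. The same lemma shows that $E_\xi\in X_\mu$ exactly when
$\xi\in B^1_+(Q)$.

By Lemma \ref{count}, the spaces $\PP_*(B^1_+(Q))$ form a projective bundle (in
the \'etale topology) over $M_{\mu_0}(r,1,s)$. We let $W(r,s)$ be its image. Its
dimension is
$$
(2N-2rs+2)+\nu(r,s)-1=g-\nu(-r,-s). \qedhere
$$
\end{proof}

Thus, as $\mu$ decreases through a wall, the sets $W(-r,-s)$ with $r,s>0$ are
replaced by the sets $W(r,s)$, and the rest of $X_\mu$ is unchanged.

\begin{prop}\label{picard}
Let $\mu<N$ lie in a chamber. Then $X_\mu$ is a smooth rational projective
variety of dimension $g$, and
$$
\Pic(X_\mu)=\Z L_1\oplus\Z L_2,\qquad -K_{X_\mu}=4L_2-2L_1.
$$
All these varieties are isomorphic in codimension one.
\end{prop}
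\begin{proof}
The two largest walls are $N+1$ and $N$, and only $r=\pm1$ occurs on them.

{\it Step 1.} We show that $X_\mu=\varnothing$ for $\mu>N+1$. An object
$E\in M_\mu$ is stable for all large $\mu$. If $\mathcal{H}^{-1}(E)\neq0$, then
the subobject $\mathcal{H}^{-1}(E)[1]$ has negative rank and destabilizes $E$
for $\mu\gg0$. So $E$ is a torsion sheaf with $c_1(E)=H$.

Since $H$ generates $\Pic(S)$, there are an integral curve $C$ and an open set
$U$ meeting $C$ such that $E|_U\simeq\OO_C|_U$. We may assume that $\LL$ is
trivial on $U$. The Koszul resolution gives $\Lambda^2E\simeq\OO_C[1]$ on $U$,
so every morphism $\Lambda^2E\to\LL[1]$ vanishes there. A non-zero element of
$B^0(E)$ is an isomorphism, hence $B^0_-(E)=0$.

{\it Step 2.} Let $N<\mu<N+1$. By Step 1, $X_\mu=W(1,N+1)$. The space
$M_{N+1}(1,1,N+1)$ is a point, and $\nu(1,N+1)=g+1$. So the smooth variety
$X_\mu$ is the bijective image of $\PP^g$, that is, $X_\mu\simeq\PP^g$.

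As $g$ is odd, $\tau$ cannot preserve the symplectic form of $M_\mu$, so it
changes its sign. The extensions in (b) form families of dimension
$6N+3-2rs<2g$. Hence all the spaces $M_\mu$ are $\tau$-equivariantly birational,
and $\tau$ is anti-symplectic on each of them. Consequently, in every chamber,
all components of $X_\mu$ have dimension $g$.

{\it Step 3.} Let $X'$ be the variety $X_\mu$ for the chamber just below $N$. We
have $\nu(-1,-N)=1$ and $\nu(1,N)=g-2$. So $W(-1,-N)\subset\PP^g$ is a surface,
$D:=W(1,N)\subset X'$ is a prime divisor, and their complements are isomorphic.

We claim that the birational map $\pi:X'\dashrightarrow\PP^g$ is a morphism. Let
$(E',E)$ lie in the closure of its graph. By semicontinuity,
$\Hom(E',E)\neq0$. If $E'\notin D$, this gives $E\simeq E'$. Suppose that
$E'\in D$, with stable quotient $Q$. Then $E\not\simeq E'$, so a non-zero map
$E'\to E$ has image $Q$ in the category of $\sigma_N$-semistable objects of
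phase $1/2$. Hence $E$ is the unique point of $W(-1,-N)$ over $\Phi(Q)$. In both
cases $E'$ determines $E$, and the claim follows from Zariski's main theorem. We
also see that the non-trivial fibers of $\pi$ are the images of the spaces
$\PP_*(B^1_+(Q))$, of dimension $g-3$.

Therefore $\Pic(X')=\Z\,\pi^*\OO(1)\oplus\Z D$. Moreover
$K_{X'}=\pi^*K_{\PP^g}+aD$ with $a\geq g-3$, because $\pi(D)$ has codimension
$g-2$. So $\pi$ contracts a $K_{X'}$-negative extremal ray $R$. The
Ionescu--Wi\'sniewski inequality (\cite{Wi} Theorem 1.1) states that
$$
\dim F+\dim D\geq\dim X'+\ell(R)-1
$$
for a non-trivial fiber $F$, and it gives $\ell(R)\leq g-3$. A minimal rational
curve $f$ of $R$ satisfies $\ell(R)=a(-D\cdot f)$. Hence $a=g-3$ and
$D\cdot f=-1$.

Let $e$ be a line in a fiber of $\pi|_D$, and let $\lambda$ be a line of $\PP^g$
missing $\pi(D)$. By (\ref{bidegree}), their bidegrees are $(1,N)$ and
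$(1,N+1)$. Since $L_1\cdot e=1$, the class of $e$ is primitive, so $e\equiv f$.
Thus $e$ and $\lambda$ form a basis of the lattice dual to $\Pic(X')$. Their
bidegrees form a basis of $\Z^2$, so $L_1,L_2$ is a basis of $\Pic(X')$.
Finally,
$$
-K_{X'}\cdot e=4N-2,\qquad -K_{X'}\cdot\lambda=4N+2,
$$
which gives $-K_{X'}=4L_2-2L_1$.

{\it Step 4.} Let $r,s>0$ be as in (\ref{wall}), with $s/r<N$. Then
$$
\nu(r,s)=N+r(s-1)+2s\geq2,\qquad \nu(-r,-s)=N+(r-2)s+r\geq2.
$$
For $r=1$, the second inequality uses $s\leq N-1$. By Lemma \ref{loci} and Step
2, each remaining wall changes $X_\mu$ only in codimension at least two. So the
conclusions of Step 3 hold in all lower chambers.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

The examples in (1) are given by Proposition \ref{fourfold}. For (2), we apply
Section \ref{walls} with
$$
N+1=\frac{d(d+1)}{2},\qquad\mbox{so that } g=2d^2+2d-3.
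$$
Put $p:=\lceil d/2\rceil$ and $q:=\lfloor d/2\rfloor$. For an integer $j$, we
have
\begin{equation}\label{range}
j(2j-1)\leq N+1\iff -q\leq j\leq p.
\end{equation}

We first show that there is no wall strictly between
$$
\mu_-:=\frac{q}{2q+1}\qquad\mbox{and}\qquad \mu_+:=\frac{p}{2p-1}.
$$
Let $r,s>0$ be as in (\ref{wall}). Since $r$ is odd, $s/r\neq1/2$. If
$1/2<s/r<\mu_+$, then $(r,s)$ is a combination with positive integer
coefficients of $(2,1)$ and $(2p-1,p)$, because these vectors form a basis of
$\Z^2$. Hence $rs\geq(2p+1)(p+1)$. Similarly, $\mu_-<s/r<1/2$ gives
$rs\geq(2q+3)(q+1)$. Both numbers exceed $N+1$, by (\ref{range}) with $j=p+1$
and $j=-q-1$. This contradicts (\ref{wall}).

Now put $X:=X_{1/2}$. By Proposition \ref{picard}, it is rational of dimension
$g$, with $\rho(X)=2$. By (d), both divisors $L_2-\mu_\pm L_1$ are nef. Hence
$$
-K_X=4\left(L_2-\tfrac12L_1\right)=2(2L_2-L_1)
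$$
is in the interior of the nef cone. So $X$ is a Fano manifold with $r(X)=2$.

Next, for each $j$ with $-q\leq j\leq p$, we construct a rational curve
$C_j\subset X$ of bidegree $(2j-1,j)$. By (\ref{range}), the class $(2j-1,1,j)$
has square at least $-2$. By (a), it is the class of a $\sigma_{1/2}$-stable
object $Q$. The object $\Phi(Q)$ is also stable, and
$$
\re Z_{1/2}(Q)=-\tfrac12,\qquad \re Z_{1/2}(\Phi(Q))=\tfrac12.
$$

We claim that every non-split extension $\Phi(Q)\to E\to Q$ is
$\sigma_{1/2}$-stable. If not, $E$ has a proper stable subobject $P$ of phase at
least $1/2$, so that $\re Z_{1/2}(P)\leq0$. Since $\Phi(Q)$ has phase less than
$1/2$, the composite $P\to Q$ is non-zero. So the phase of $P$ is at most that
of $Q$, and $P$ has $c=1$ or $c=2$.
\begin{itemize}
\item If $c=2$, then $E/P$ is a non-zero object of $\mathcal{A}$ with $c=0$. Its
central charge is a negative real number, which gives $\re Z_{1/2}(P)>0$. This
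is a contradiction.
\item If $c=1$, then $P$ has odd rank, so $\re Z_{1/2}(P)\in\frac12+\Z$. The
comparison of phases gives $-\frac12\leq\re Z_{1/2}(P)\leq0$. Hence $P$ and $Q$
have the same phase, and $P\to Q$ is an isomorphism. This splits the extension,
again a contradiction.
\end{itemize}

By the claim and Lemma \ref{sign}, $\xi\mapsto E_\xi$ defines a morphism
$\PP_*(B^1_+(Q))\to X$. By Lemma \ref{count},
$$
\dim B^1_+(Q)\geq N+j(2j-1)+1\geq3,
$$
so the source contains a line. By (\ref{bidegree}), this line has bidegree
$(2j-1,j)$. As this vector is primitive, the line maps birationally onto a
rational curve $C_j$ of the same bidegree.

We have $-K_X\cdot C_j=2$, which is the least possible degree since $r(X)=2$.
The nef divisor $L_2-\mu_+L_1$ vanishes on $C_p$, and the nef divisor
$L_2-\mu_-L_1$ vanishes on $C_{-q}$. So these two curves span the extremal rays,
and we can take $f_1=C_p$ and $f_2=C_{-q}$. Put $\Gamma_k:=C_{p-k}$ for
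$0\leq k\leq p+q=d$. The bidegree of $C_j$ is an affine function of $j$, hence
$$
\Gamma_k\equiv\frac{d-k}{d}\,f_1+\frac{k}{d}\,f_2.
$$
The bidegrees of $\Gamma_k$ and $\Gamma_{k+1}$ form a basis of $\Z^2$. Therefore
every integral class in $\NNE(X)$ is a combination of two consecutive $\Gamma_k$
with non-negative integer coefficients. No $\Gamma_k$ can be omitted, since each
has the least possible degree. The bidegrees of $f_1$ and $f_2$ have determinant
$p+q=d$, which gives the index of $\Z f_1+\Z f_2$.

Finally, we have $0<\mu_-<\mu_+\leq1<N$. For $t$ slightly outside
$[\mu_-,\mu_+]$, the divisor $L_2-tL_1$ is ample on $X_t$ by (d), and $X_t$ is
isomorphic to $X$ in codimension one. So both edges of the nef cone of $X$ lie
in the interior of the movable cone. It follows that both extremal contractions
are small. \qed

\begin{thebibliography}{FMOS}

\bibitem[Ar]{Ar} A. Aravena, Fano visitor problem for K3 surfaces,
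arXiv:2410.06436.

\bibitem[AB]{AB} D. Arcara and A. Bertram, Bridgeland-stable moduli spaces for
$K$-trivial surfaces, J. Eur. Math. Soc. 15 (2013).

\bibitem[Ba]{Ba} P. Balmer, Triangular Witt groups I, $K$-Theory 19 (2000).

\bibitem[BM1]{BM1} A. Bayer and E. Macr\`{\i}, Projectivity and birational
geometry of Bridgeland moduli spaces, J. Amer. Math. Soc. 27 (2014).

\bibitem[BM2]{BM2} A. Bayer and E. Macr\`{\i}, MMP for moduli of sheaves on K3s
via wall-crossing: nef and movable cones, Lagrangian fibrations, Invent. Math.
198 (2014).

\bibitem[BG]{BG} S. Bloch and D. Gieseker, The positivity of the Chern classes
of an ample vector bundle, Invent. Math. 12 (1971).

\bibitem[Br]{Br} T. Bridgeland, Stability conditions on K3 surfaces, Duke Math.
J. 141 (2008).

\bibitem[DM]{DM} O. Debarre and L. Manivel, Sur la vari\'et\'e des espaces
lin\'eaires contenus dans une intersection compl\`ete, Math. Ann. 312 (1998).

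\bibitem[FMOS]{FMOS} L. Flapan, E. Macr\`{\i}, K. G. O'Grady and G. Sacc\`a, The
geometry of antisymplectic involutions, I, Math. Z. 300 (2022).

\bibitem[Fu]{Fu} K. Fujita, On a generalization of the Mukai conjecture for Fano
fourfolds, arXiv:1206.1990.

\bibitem[Ko]{Ko} J. Koll\'ar, Rational curves on algebraic varieties, Springer,
1996.

\bibitem[MM]{MM} S. Mori and S. Mukai, Classification of Fano 3-folds with
$B_2\geq2$, Manuscripta Math. 36 (1981).

\bibitem[Ts]{Ts} T. Tsukioka, On the minimal length of extremal rays for Fano
4-folds, arXiv:1005.1722.

\bibitem[Wi]{Wi} J. A. Wi\'sniewski, On contractions of extremal rays of Fano
manifolds, J. Reine Angew. Math. 417 (1991).

\end{thebibliography}

\end{document}
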